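\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\K{\mathbf{k}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\newcommand{\piet}{\pi_1^{\text{\'et}}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Chern slopes via complete intersections]
{Chern slopes in positive characteristic via complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Urz\'ua proved that, in any characteristic $p>0$, minimal surfaces of
general type with the \'etale fundamental group of a given curve have
Chern slopes dense in $[2,\infty)$. We give a short proof, using general
complete intersections in a Frobenius pullback of the point-line flag
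variety of $\P^3$. These surfaces have ample canonical class and
arbitrarily many moduli, and the curve may be replaced by any nonsingular
projective variety. By a separate argument, we also simplify the proof of
his density theorem for simply connected surfaces with $H^1(X,\O_X)=0$.
\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}\label{s1}

The Chern slope $c_1^2/c_2$ of a complex minimal surface of general type
is at most $3$, by the Bogomolov-Miyaoka-Yau (BMY) inequality. Roulleau
and Urz\'ua \cite{RU15} showed that the slopes of simply connected
surfaces are dense in $[2,3]$. In positive characteristic there is no
upper bound; see for instance \cite{Sz79,Eas08}. Urz\'ua \cite{Urz17}
proved that density then holds in all of $[2,\infty)$, even if the
\'etale fundamental group is required to be that of a given curve.

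This article gives a simpler proof of his theorem, in the following
stronger form. Throughout, varieties are irreducible and defined over an
algebraically closed field $\K$ of characteristic $p>0$.

\begin{theorem}\label{main}
Let $Y$ be a nonsingular projective variety. Given real numbers $x\geq 2$
and $\epsilon>0$, there is a nonsingular projective surface $X$ with ample
canonical class, and so minimal of general type, such that
\begin{itemize}
\item[a)] $c_1^2(X)>0$ and $c_2(X)>0$,
\item[b)] $\piet(X)\simeq\piet(Y)$,
\item[c)] $|c_1^2(X)/c_2(X)-x|<\epsilon$.
\end{itemize}
Moreover, for any $N\geq1$ there is a family of such surfaces with at
least $N$ moduli.
\end{theorem}

Here a smooth projective family over a variety $U$ has \emph{at least $N$
moduli} if the members isomorphic to any given surface form a subset of
codimension at least $N$ in $U$. When $Y$ is a curve, we recover the main
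theorem \cite[Thm.~1.1]{Urz17}, including its assertion that the
deformation space is large.

The proof in \cite{Urz17} takes random root covers branched along
arrangements of highly tangent curves. It needs Girstmair's estimates for
Dedekind sums and continued fractions, an asymptotic comparison with the
minimal model, and a homotopy sequence for fibrations with nonreduced
fibers. None of these appears here. Our surfaces are complete
intersections of very ample divisors, so smoothness, minimality and the
fundamental group come from Bertini, adjunction and Lefschetz. Large
slopes come from one observation. The variety of pairs (point, line
through it) in $\P^3$ is a $\P^1$-bundle over the Grassmannian, and its
relative tangent bundle has $c_1^2=1$ and $c_2=0$ on the plane of lines
through a fixed point. A Frobenius base change makes the tangent bundle of
the Grassmannian numerically negligible, and lets complete intersections
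imitate these two numbers. The intermediate value theorem then gives every
slope.

The ingredients have been used before. Raising slopes by Frobenius base
change is Szpiro's idea \cite{Sz79}. Our ambient spaces are products of
$Y$ with varieties of unseparated flags \cite{HL93}, a known source of
counterexamples to Kodaira vanishing \cite{LR97} and to liftability
\cite[Thm.~6.5]{Zd18}. Cheng \cite{Ch24} studies surfaces defined in a
Grassmannian by Frobenius twisted equations; they have positive first
Betti number and slopes tending to $4$. Over $\mathbb C$, complete
intersections in a product are used to prescribe the fundamental group by
Catanese \cite{Cat00}, Troncoso and Urz\'ua \cite{TU19}, and Falla Luza
\cite{FL26}. The density results of the last two papers rely, for slopes
above $2$, on the surfaces of \cite{RU15}. We need no surfaces of high
slope as input.

The proof of Theorem \ref{main} does not control $H^1(X,\O_X)$. We
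therefore treat the second theorem of Urz\'ua \cite[Thm.~1.2]{Urz17}
separately.

\begin{theorem}\label{main2}
Given real numbers $x\geq2$ and $\epsilon>0$, there is a minimal surface
of general type $X$ such that
\begin{itemize}
\item[a)] $c_1^2(X)>0$ and $c_2(X)>0$,
\item[b)] $\piet(X)$ is trivial,
\item[c)] $H^1(X,\O_X)=0$,
\item[d)] $|c_1^2(X)/c_2(X)-x|<\epsilon$.
\end{itemize}
\end{theorem}

For this we keep two ideas from \cite{Urz17}: cyclic covers branched along
sections made tangent by Frobenius, and multiplicities in opposite pairs.
Our covers, however, have a fixed degree and an explicit equation, and
polynomial interpolation replaces the theory of ordinary curves.

In \S\ref{s2} we define the complete intersections and compute their
invariants. In \S\ref{s3} we prove Theorem \ref{main}. In \S\ref{s4},
which is independent of the rest, we prove Theorem \ref{main2}. No result
of \cite{Urz17} is used.

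\tableofcontents

%--------------------------------------------------------------------
\section{Complete intersections and their Chern numbers}\label{s2}

Let $G$ be the Grassmannian of lines in $\P^3$, which is a nonsingular
quadric in $\P^5$. Let $I\subset\P^3\times G$ be the incidence variety,
that is, the projectivization of the tautological rank two bundle on $G$.
Set
$$B:=\P^3\times Y,\qquad n:=\dim B,\qquad M:=I\times Y\subset B\times G,$$
so that $\dim M=n+2$. We write $\xi$ and $H$ for the hyperplane classes of
$\P^3$ and $G$, and we use the same letter for a class on $B$ or $G$ and
for its pullback to $M$.

The projection $M\to G$ is smooth, with relative tangent bundle
$$T=\O_M(2\xi-H)\oplus T_Y.$$
The projection $M\to B$ is a $\P^2$-bundle. Each of its fibers $\Pi$ is
the plane of lines through a point of $\P^3$, and so
\begin{equation}\label{key}
T|_\Pi\simeq\O_{\P^2}(-1)\oplus\O_{\P^2}^{\oplus (n-3)}.
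\end{equation}

Let $q=p^r$ with $r\geq1$, and let $\Phi\colon G\to G$ be the
$\K$-morphism which raises the Pl\"ucker coordinates to the $q$-th power.
Consider the base change
$$M_q:=M\times_{G,\Phi}G\subset B\times G.$$
The first projection $\rho\colon M_q\to M$ is finite of degree $q^4$, and
it commutes with the maps to $B$. The second projection $M_q\to G$ is
smooth, with relative tangent bundle $\rho^*T$. In particular $M_q$ is
nonsingular. Let $h$ be the pullback of the hyperplane class by the second
projection. Then $\rho^*H=qh$, and
\begin{equation}\label{tangent}
c(T_{M_q})=\rho^*c(T)\cdot\frac{(1+h)^6}{1+2h},\qquad
K_{M_q}=K_Y-2\xi+(q-4)h.
\end{equation}

Fix a very ample class $A$ on $B$ such that $nA+K_Y-2\xi$ is ample. For
integers $a,b\geq1$, the class $aA+bh$ is very ample on $M_q$. We define
$$X=X(q,a,b)\subset M_q$$
as the intersection of $n$ general members of $|aA+bh|$.

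\begin{proposition}\label{basic}
The scheme $X$ is a nonsingular projective surface, $K_X$ is ample, and
$\piet(X)\simeq\piet(Y)$.
\end{proposition}

\begin{proof}
The first claim is Bertini's theorem. By adjunction, $K_X$ is the
restriction of $(naA+K_Y-2\xi)+(nb+q-4)h$, which is ample on $B\times G$.

The Grothendieck-Lefschetz theorem \cite[Exp.~XII Cor.~3.5]{SGA2} says
that a nonsingular ample divisor in a nonsingular projective variety of
dimension at least $3$ has the same \'etale fundamental group as the
variety. Hence $\piet(X)\simeq\piet(M_q)$. Now $M_q$ is the product of $Y$
with the projectivization of a vector bundle on $G$. The latter is
nonsingular, projective and rational, and so simply connected. Therefore
$\piet(M_q)\simeq\piet(Y)$; see
\cite[Exp.~XI Cor.~1.2, Exp.~X Cor.~1.7]{SGA1}.
\end{proof}

Fix $a$. For a real number $\tau$, consider the class
$D_\tau:=aA+\tau H$ on $M$, and write
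$$c(T)\,(1+D_\tau)^{-n}=1+\gamma_1+\gamma_2+\cdots$$
with $\gamma_i$ of codimension $i$. We define two polynomials in $\tau$ by
$$f_1(\tau):=\gamma_1^2\cdot D_\tau^n,\qquad
f_2(\tau):=\gamma_2\cdot D_\tau^n.$$

\begin{proposition}\label{limit}
If $q\to\infty$ and $b/q\to\tau$, then
$$c_1^2(X)/q^4\to f_1(\tau)\qquad\text{and}\qquad
c_2(X)/q^4\to f_2(\tau).$$
\end{proposition}

\begin{proof}
We have $aA+bh=\rho^*D_{b/q}$, so the class of $X$ is $\rho^*D_{b/q}^n$.
By \eqref{tangent} and the normal bundle sequence, $c(T_X)$ is the
restriction of
$$\rho^*\Big(c(T)\,(1+D_{b/q})^{-n}\cdot\frac{(1+H/q)^6}{1+2H/q}\Big).$$
The last factor tends to $1$, and $\rho^*$ multiplies intersection numbers
by $q^4$.
\end{proof}

\begin{example}
Let $Y$ be a point, $A=\xi$, and $a=b=1$. The nonzero monomials of degree
five on $M_q$ are $\xi h^4=2$, $\xi^2h^3=2q$ and $\xi^3h^2=q^2$. We obtain
simply connected surfaces with
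$$c_1^2=q^4+10q^3+4q^2-12q+2,\qquad c_2=8q^3+19q^2+18q+10.$$
Their slopes grow like $q/8$.
\end{example}

%--------------------------------------------------------------------
\section{Density of slopes and moduli}\label{s3}

\begin{lemma}\label{ivt}
Let $x\geq2$. For every sufficiently large $a$, there is $\tau>0$ such
that $f_1(\tau)=xf_2(\tau)>0$.
\end{lemma}

\begin{proof}
At $\tau=0$ the class $D_0=aA$ comes from $B$. So it is trivial on $\Pi$,
and $D_0^n$ is numerically a positive multiple of $\Pi$. By \eqref{key},
we get $f_1(0)>0$ and $f_2(0)=0$.

At $\tau=a$ we have $D_a=a(A+H)$, and $A+H$ is ample on $M$. Keeping only
the highest power of $a$, we get
$$f_1(a)-xf_2(a)=\Big(n^2-x\,\frac{n(n+1)}2\Big)(A+H)^{n+2}\,a^{n+2}
+O(a^{n+1}).$$
This is negative for large $a$, because $x\geq2$. Hence $f_1-xf_2$
vanishes at some $\tau\in(0,a)$. Finally $f_1(\tau)>0$, since both
$D_\tau$ and $-\gamma_1=(naA+K_Y-2\xi)+(n\tau+1)H$ are ample.
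\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a\geq 2N$ and $\tau>0$ as in Lemma \ref{ivt}, and take
$X=X(q,a,\lceil\tau q\rceil)$ with $q$ large. Proposition \ref{basic}
gives b) and the ampleness of $K_X$. Proposition \ref{limit} gives a) and
c). The assertion on moduli follows from the next proposition.
\end{proof}

To count moduli, we vary only the last equation of $X$. Let
$V\subset M_q$ be the nonsingular threefold defined by the first $n-1$
equations, and let $\Lambda$ be the complete linear system of $aA+bh$ on
$V$. All nonsingular members of $\Lambda$ have the Chern numbers of $X$,
and the proof of Proposition \ref{basic} applies to them.

\begin{proposition}\label{moduli}
If $a,b\geq2N$, then there is a dense open set $U\subset\Lambda$ of
nonsingular members whose family has at least $N$ moduli.
\end{proposition}

\begin{proof}
Let $L$ be the very ample class $(A+h)|_V$. Forms of degree $2N-1$ on a
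projective space take arbitrary first order jets at any $N$ distinct
points. As $aA+bh-(2N-1)L$ is base point free, being singular at $N$ given
points of $V$ imposes $4N$ independent conditions on $\Lambda$. The points
depend on $3N$ parameters, so the members with at least $N$ singular
points have codimension at least $N$.

Let $X_0\in\Lambda$ be the union of a general member of $|L|$ and a
general member of $|aA+bh-L|$. It is singular along a curve, so its
isomorphism class has codimension at least $N$ in $\Lambda$. By
adjunction, $V$ and both components of $X_0$ have ample canonical class.
A variety of general type has finitely many automorphisms \cite{ML78},
and hence so does $X_0$.

Let $J\to\Lambda\times\Lambda$ be the scheme of isomorphisms between
members of $\Lambda$. It is of finite type, since isomorphisms preserve
the ample dualizing sheaves. Let $J_t$ be the fiber of the first
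projection over $t\in\Lambda$. We have just shown that
$\dim J_0\leq\dim\Lambda-N$. By upper semicontinuity of fiber dimension
along the identity section, there is a dense open set $U$ of nonsingular
members such that $J_t$ has dimension at most $\dim\Lambda-N$ at the
identity, for all $t\in U$. If $t,t'\in U$, then composition with an
isomorphism $\iota\colon X_t\to X_{t'}$ identifies $J_{t'}$ with $J_t$,
and takes the identity to $\iota$. So the same bound holds for $J_t$ at
every such $\iota$. Therefore the isomorphism class of $X_t$ has
codimension at least $N$ in $U$.
\end{proof}

%--------------------------------------------------------------------
\section{Simply-connected density with $H^1(X,\O_X)=0$}\label{s4}

The notation in this section is independent of \S\S\ref{s2}--\ref{s3}.
Fix $x\geq2$ and a prime $\ell>\max\{x,p,3\}$, and put
$$s:=\ell^2,\qquad g:=s(\ell-1).$$
The parameters are a power $q=\ell m+1$ of $p$ with $m\geq1$ (there are
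infinitely many), and an integer $d\geq1$. We write $O(1)$ for a quantity
bounded in terms of $x$ and $\ell$ only.

\subsection{Cyclic covers of $\P^1\times\P^1$}\label{s41}

The following lemma will choose the branch curve. We prove it by letting
the points of each pair collide, as in the proof of ordinarity in
\cite{Urz17}, which follows Bouw \cite{Bo01}.

\begin{lemma}\label{interp}
Let $k,k'\geq0$ be integers with $k+k'\leq q$. For general
$(\alpha_1,\beta_1,\ldots,\alpha_s,\beta_s)\in\K^{2s}$, the substitution
$P(t,y)\mapsto P(t,t^q)$ induces a bijection
$$\{P:\ \deg_tP<k+k',\ \deg_yP<s\}\longrightarrow
\K[t]\Big/\Big(\prod_{i=1}^s(t-\alpha_i)^k(t-\beta_i)^{k'}\Big).$$
\end{lemma}

\begin{proof}
Both spaces have dimension $s(k+k')$, and the determinant in the monomial
bases is a polynomial in the $\alpha_i,\beta_i$. So it suffices to prove
injectivity when the $\alpha_i$ are distinct and $\beta_i=\alpha_i$. We
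have $t^q\equiv\alpha_i^q$ modulo $(t-\alpha_i)^{k+k'}$. Thus, for $P$ in
the kernel, $P(t,\alpha_i^q)$ is divisible by $(t-\alpha_i)^{k+k'}$, and
so it is zero. This holds for all $i$ and $\deg_yP<s$, hence $P=0$.
\end{proof}

For $0<j<\ell$, let $\theta_j$ be the fractional part of $2j/\ell$, and
define
$$k_j:=\max\{0,\lfloor q(j/\ell+\theta_j-1)\rfloor\},\qquad
k'_j:=\max\{0,\lfloor q(j/\ell-\theta_j)\rfloor\}.$$
The numbers $j/\ell+\theta_j-1$ and $j/\ell-\theta_j$, and also their sum,
are at most $(j-1)/\ell$. Therefore
\begin{equation}\label{kbound}
k_j+k'_j\leq(j-1)m.
\end{equation}
For each $q$, we fix $2s$ distinct elements $\alpha_i,\beta_i\in\K$ which
satisfy Lemma \ref{interp} for all the pairs $(k_j,k'_j)$.

Let $\psi(t)$ be a polynomial of degree $w:=\ell d-1$ with simple roots,
all different from the $\alpha_i,\beta_i$. On $Z:=\P^1\times\P^1$, with
affine coordinates $(t,y)$, consider the function
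$$\varphi:=\psi(t)\,(y-t^q)\prod_{i=1}^s
\Big(\frac{y-\alpha_i^q}{y-\beta_i^q}\Big)^2.$$
Let $W$ be the normalization of $Z$ in the extension $z^\ell=\varphi$, let
$X$ be the minimal resolution of $W$, and let $f\colon X\to\P^1$ be the
fibration given by $t$.

The pole of $\varphi$ along $t=\infty$ has order $q+w=\ell(m+d)$. Hence
the branch curve $D$ of $W\to Z$ consists of the graph
$\Gamma=\{y=t^q\}$, the $2s+1$ horizontal lines
$y=\alpha_i^q,\beta_i^q,\infty$, and the $w$ vertical lines $\psi=0$. The
cover is totally ramified over $D$. The curve $D$ has $2s+2$ nodes on each
vertical line. Its other singularities are $2s+1$ \emph{tangency points},
where $\Gamma$ meets a horizontal line. Units in complete local rings are
$\ell$-th powers, so at a tangency point the cover is given by
\begin{equation}\label{local}
z^\ell=v^\nu(v-u^q),\qquad \nu\in\{2,-2,-1\}.
\end{equation}
Here $(u,v)$ is $(t-\alpha_i,y-\alpha_i^q)$, $(t-\beta_i,y-\beta_i^q)$ or
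$(1/t,1/y)$ respectively.

Away from $\alpha_i,\beta_i,\infty$ and the roots of $\psi$, the fibers of
$f$ are nonsingular of genus $g$. Over the nodes of $D$, the surface $W$
has Hirzebruch-Jung singularities. So the fiber $F_0$ over a root of
$\psi$ is supported on a tree of $\P^1$'s. It has a central curve $R$ of
multiplicity $\ell$, with $2s+2$ chains attached. The total number
$\lambda>0$ of curves in these chains depends only on $\ell$. From
$F_0\cdot R=0$ we get $\ell R^2\leq-(2s+2)$, and so $F_0$ contains no
$(-1)$-curve.

\begin{proposition}\label{sc}
The group $\piet(X)$ is trivial.
\end{proposition}

\begin{proof}
The curve $S\subset X$ which dominates the line $y=\infty$ is a section of
$f$. For large $k$, the divisor $S+kF_0$ is nef and big. By the Hodge
index theorem, its preimage in any connected finite \'etale cover of $X$
is connected. But its support is a tree of $\P^1$'s, over which every
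\'etale cover splits. Hence the cover has degree one.
\end{proof}

\subsection{Irregularity}\label{s42}

We use Zariski's method for cyclic multiple planes, which expresses the
irregularity as a sum of superabundances of linear systems; see
\cite{Na06} for an account over $\mathbb C$.

\begin{proposition}\label{chi}
We have $H^1(X,\O_X)=0$ and $\chi(\O_X)=\chi_q+g\ell d/2$, where
$\chi_q>g(m-1)$ is independent of $d$ and $\psi$.
\end{proposition}

\begin{proof}
Let $\mu\colon\widetilde Z\to Z$ be obtained by blowing up $q$ times over
each tangency point, so that $\mu^{-1}(D)$ has simple normal crossings.
The structure sheaf of the normalization of $\widetilde Z$ in $\K(X)$
pushes down to
$\bigoplus_{j=0}^{\ell-1}\O(\lfloor\frac j\ell\mu^*\dv\varphi\rfloor)$;
cf.\ \cite[\S3]{EV92}. This normalization has only Hirzebruch-Jung
singularities, which are rational, so this sum computes $H^*(X,\O_X)$.
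The summand $j=0$ has $H^1=0$ and $\chi=1$.

Let $j>0$, and write $\frac j\ell\dv\varphi=\Delta_j-L_j$, where
$\Delta_j$ is the fractional part. The coefficient of $\Delta_j$ is
$j/\ell$ along $\Gamma$ and the vertical lines of $D$. It is $\theta_j$,
$1-\theta_j$, $1-j/\ell$ along $y=\alpha_i^q$, $y=\beta_i^q$, $y=\infty$
respectively. Hence $L_j\sim_\Q\Delta_j$ has bidegree $(j(m+d),s+1)$. The
Serre dual of the $j$-th summand is
$$\mu^*\O(K_Z+L_j)\otimes
\O(K_{\widetilde Z/Z}-\lfloor\mu^*\Delta_j\rfloor).$$
The second factor has $R^1\mu_*=0$. This is the relative
Kawamata-Viehweg vanishing theorem for birational morphisms of surfaces,
which holds in any characteristic \cite[Thm.~10.4]{Ko13}. Its direct
image is an ideal $\mathcal J_j\subset\O_Z$, which we now compute.

Let $E_1,\ldots,E_q$ be the exceptional curves over a tangency point.
Along $E_i$, the functions $u$ and $v$ have orders $1$ and $i$, and both
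$\mu^*\Gamma$ and $K_{\widetilde Z/Z}$ have coefficient $i$. Let
$\sigma<2$ be the sum of the coefficients in $\Delta_j$ of the two curves
through the point. Then $\mathcal J_j$ is defined there by the conditions
$\operatorname{ord}_{E_i}\geq\lfloor i(\sigma-1)\rfloor$. Thus it is
$$(v,u^k)=(v-u^q,u^k),\qquad k=\max\{0,\lfloor q(\sigma-1)\rfloor\}.$$
At $(\infty,\infty)$ we have $\sigma=1$. So $\mathcal J_j$ is the ideal in
$Z$ of the divisor $\sum_i(k_j[\alpha_i]+k'_j[\beta_i])$ on
$\Gamma\simeq\P^1$.

The line bundle $\O(K_Z+L_j)$ has no higher cohomology, and its sections
are the polynomials with $\deg_t\leq j(m+d)-2$ and $\deg_y<s$. By
\eqref{kbound} and Lemma \ref{interp}, they surject onto
$\O_Z/\mathcal J_j$. Therefore $\mathcal J_j(K_Z+L_j)$ has $H^1=0$ and
$$\chi=s\big(j(m+d)-1-k_j-k'_j\big).$$
Summing over $j$ gives the statement, with
$\chi_q=1+s\sum_{j=1}^{\ell-1}(jm-1-k_j-k'_j)$. The lower bound follows
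from \eqref{kbound}.
\end{proof}

\subsection{Density}\label{s43}

By Proposition \ref{chi} we have $p_g(X)>0$. Thus $X$ has a unique minimal
model $X'$, and $K_{X'}$ is nef.

\begin{proposition}\label{c2}
We have $c_2(X')=e_q+(2g+\lambda)\ell d+O(1)$, where $e_q\leq3sm+O(1)$ is
independent of $d$ and $\psi$.
\end{proposition}

\begin{proof}
Let $e$ denote the \'etale Euler characteristic with compact supports. It
is multiplicative in \'etale Galois covers of degree prime to $p$, by
\cite[Thm.~3.2]{DL76}. Counting the components and singular points of $D$
gives $e(D)=2s+3-2sw$, and so
$$e(W)=4\ell-(\ell-1)e(D)=4\ell-(\ell-1)(2s+3)+2gw.$$
Resolving the points over the nodes adds $\lambda w$.

Resolving the point \eqref{local} adds a number which depends only on $q$
and $\nu$, and which is at most the number of exceptional curves in any
resolution. To bound it, we blow up the ideal $(v,u^{q-1})$ and normalize
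in the cover. This produces at most $\ell$ exceptional curves. As $\ell$
divides $q-1$, in the chart $v=u^{q-1}v'$ the cover becomes
$z^\ell=v'^{\,\nu}(v'-u)$, which does not involve $q$. The only point of
the exceptional curve outside this chart is the singularity
$vv''=u^{\ell m}$. There $v-u^q=v(1-uv'')$, and so the cover is
$z^\ell=v^{\nu+1}$.
\begin{itemize}
\item If $\nu=\pm2$, then $\nu+1$ is prime to $\ell$, so we are adjoining
$v_1=v^{1/\ell}$. The result is the $A_{m-1}$ point $v_1v_2=u^m$.
\item If $\nu=-1$, then the cover is \'etale, and we get $\ell$ points of
type $A_{\ell m-1}$.
\end{itemize}
So the tangency points add at most $2sm+\ell^2m+O(1)=3sm+O(1)$ in total.

Next, let $X_1$ be the relatively minimal model of $f$. By \S\ref{s41},
the map $X\to X_1$ only contracts curves over
$t=\alpha_i,\beta_i,\infty$. Over the completions of $\P^1$ at these
points, the fibration does not depend on $d$ or $\psi$. Indeed, $\psi$ is
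an $\ell$-th power at $\alpha_i$ and $\beta_i$, and $t\psi$ is an
$\ell$-th power at $\infty$. Hence the number of contractions is
independent of $d$ and $\psi$. This gives
$c_2(X_1)=e_q+(2g+\lambda)\ell d$, with $e_q$ as in the statement.

Finally, suppose that $\pi\colon X_1\to X'$ consists of $c$ blowups, and
write $K_{X_1}=\pi^*K_{X'}+C_1+\cdots+C_c$, where the $C_i$ are the total
transforms of the exceptional curves. Each $C_i$ contains a $(-1)$-curve
of $X_1$, and no such curve lies in a fiber. Intersecting with a fiber, we
get $c\leq2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The surfaces $X'$ satisfy b) and c) by Propositions \ref{sc} and
\ref{chi}, since these properties are birationally invariant. By Noether's
formula and Propositions \ref{chi} and \ref{c2},
\begin{align*}
c_1^2(X')-xc_2(X')&=12\chi(\O_{X'})-(x+1)c_2(X')\\
&=\big[12\chi_q-(x+1)e_q\big]
-\big[(x+1)(2g+\lambda)-6g\big]\ell d+O(1).
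\end{align*}
The first bracket is at least $3s(4\ell-5-x)m+O(1)$, which tends to
infinity with $q$. The second is a positive constant, since $x\geq2$ and
$\lambda>0$. So for each large $q$ we can choose $d\geq1$ such that
$c_1^2(X')-xc_2(X')=O(1)$. On the other hand,
$c_1^2(X')+c_2(X')\geq12\chi_q$ tends to infinity. Therefore both Chern
numbers are eventually positive, and their ratio tends to $x$. As $K_{X'}$
is nef and $K_{X'}^2>0$, the surface $X'$ is of general type.
\end{proof}

%--------------------------------------------------------------------
\end{document}
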